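\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Almost everywhere convergence of Hecke averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sets of integers along which the Hecke averages of every $L^p$ function on the space of unimodular lattices in $\R^d$ converge almost everywhere, for $d\ge5$ and $1<p\le\infty$. For $p<2$ the counting function of the set must be $O(N^{p-1})$, and for $p\ge2$ its reciprocals must be summable. This characterization fails for $d=3,4$, although it remains true there for sets of primes. In every dimension, pointwise equidistribution of Hecke points fails almost everywhere for the indicator function of some open set, even along the primes. We also find the exact range of $p$ for the averages over lattices built from linear codes, and we solve the problem for the Lubotzky--Phillips--Sarnak operators, including the endpoint $p=1$.
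\end{abstract}

\maketitle

\section{Introduction and main results}

The Riemann sums $R_nf(x)=\frac1n\sum_{j=1}^nf(x+j/n)$ of an integrable function on $\R/\Z$ converge in mean to its integral. Their pointwise behavior along an infinite set $\cN$ of positive integers is the subject of two classical theorems.
\begin{itemize}
\item If each element of $\cN$ divides the next one, then $R_nf$ converges almost everywhere along $\cN$ for every $f\in L^1$ (Jessen \cite{J}).
\item If $\cN$ contains infinitely many primes, then almost everywhere convergence fails for some indicator function (Rudin \cite{Ru}).
\end{itemize}
Much work has since gone into deciding which sets $\cN$ give convergence for a given class of functions; see \cite{DP,K} and the survey \cite{RW}. In this paper we solve the corresponding problem for Hecke operators.

Let $d\ge2$, let $X=\SL_d(\R)/\SL_d(\Z)$ be the space of lattices of covolume one in $\R^d$, and let $\mu$ be its invariant probability measure. The $n$-th Hecke average of a function on $X$ is
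\[
A_nf(L)=\frac1{D_d(n)}\sum_{\substack{L'\subset L\\ [L:L']=n}}f(n^{-1/d}L'),
\]
where $D_d(n)$ is the number of sublattices of index $n$. The function $D_d$ is multiplicative, and for a prime $\ell$
\begin{equation}\label{eq:D}
D_d(\ell^r)=h_r(1,\ell,\dots,\ell^{d-1})=\prod_{i=1}^{d-1}\frac{\ell^{r+i}-1}{\ell^i-1},
\end{equation}
where $h_r$ is the complete symmetric polynomial of degree $r$. Thus $\ell^rD_{d-1}(\ell^r)/D_d(\ell^r)$ lies between $1-\ell^{1-d}$ and $1$, and since $\zeta(2)<2$,
\begin{equation}\label{eq:ratio}
\frac1{2n}\le\frac{D_{d-1}(n)}{D_d(n)}\le\frac1n\qquad(d\ge3).
\end{equation}
The operators $A_n$ commute with $\SL_d(\R)$, preserve $\mu$, and satisfy $A_{mn}=A_mA_n$ for coprime $m,n$. We call an infinite set $\cN$ \emph{$L^p$-good} if, for every $f\in L^p(X)$,
\[
\lim_{n\to\infty,\ n\in\cN}A_nf(L)=\int_Xf\,d\mu\qquad\text{for almost every }L,
\]
and we write $M_\cN f=\sup_{n\in\cN}A_n|f|$.

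The equidistribution theorem for Hecke points says that $A_nf\to\int f\,d\mu$ in norm if $f\in L^2$, and at every point if $f$ is bounded and continuous. We refer to Sarnak \cite{Sa}, Chiu \cite{Ch}, Clozel, Oh and Ullmo \cite{COU}, Goldstein and Mayer \cite{GM}, and Eskin and Oh \cite{EO}. For $d\ge3$ the estimates of \cite{COU} bound the norm of $A_n$ on the functions of mean zero in $L^2$ by $O(n^{-1/2+\varepsilon})$. Interpolating and summing these bounds, as in the ergodic theorems for actions with a spectral gap \cite{MNS,GN}, shows that $\cN$ is $L^p$-good whenever $\sum_{n\in\cN}n^{-\min\{p-1,1\}+\varepsilon}<\infty$ for some $\varepsilon>0$.

That argument just fails to cover the set of all integers, or the set of primes. It leaves open whether Hecke points equidistribute almost everywhere against bounded measurable functions. We know of no earlier answer to this question, and of no earlier necessary condition on $\cN$. Our main result is the following characterization.

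\begin{thm}\label{thm:main}
Let $d\ge5$, $1<p\le\infty$, and let $\cN$ be an infinite set of positive integers. Then $\cN$ is $L^p$-good if and only if
\begin{align}
\#(\cN\cap[1,N])&\lesssim N^{p-1}\quad(N\ge1)&&\text{when }1<p<2,\label{eq:count}\\
\sum_{n\in\cN}\frac1n&<\infty&&\text{when }2\le p\le\infty.\label{eq:sum}
\end{align}
For $p<\infty$ this is also equivalent to the weak type $(p,p)$ of $M_\cN$, whereas $M_\cN$ is bounded on $L^p$ if and only if
\begin{equation}\label{eq:strong}
\sum_{n\in\cN}n^{-\min\{p-1,1\}}<\infty.
\end{equation}
The same statements hold for $d=3,4$ if the elements of $\cN$ have a bounded number of distinct prime factors.
\end{thm}

The restriction on the dimension is sharp: for $d=3,4$ there are sets that satisfy \eqref{eq:sum} and are not $L^2$-good (Proposition \ref{prop:low}). When \eqref{eq:sum} fails we have an analogue of Rudin's theorem, valid in every dimension.

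\begin{thm}\label{thm:div}
Let $d\ge2$, $0<\varepsilon<1$ and $\sum_{n\in\cN}1/n=\infty$. There is an open set $E\subset X$ with $\mu(E)<\varepsilon$ such that, for almost every $L$,
\[
A_n\chi_E(L)=1\qquad\text{for infinitely many }n\in\cN.
\]
In particular $A_n\chi_E$ diverges almost everywhere along $\cN$.
\end{thm}

The other generators of the Hecke algebra can be treated as well. For a prime $\ell$ and $1\le k\le d-1$, let $A_{\ell,k}f(L)$ be the mean of $f(\ell^{-k/d}L')$ over the sublattices with $L/L'\cong(\Z/\ell\Z)^k$. These are the lifts to $L$ of the linear codes of codimension $k$ in $L/\ell L$.

\begin{thm}\label{thm:codes}
Let $d\ge3$, $1<p\le\infty$, $\kappa=\min\{k,d-k\}$, and let $P$ be an infinite set of primes. The conclusions of Theorem \ref{thm:main} hold for the family $(A_{\ell,k})_{\ell\in P}$ and its maximal operator, with $\cN=\{\ell^\kappa:\ell\in P\}$ in \eqref{eq:count}--\eqref{eq:strong}.
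\end{thm}

The sufficiency proofs use a spectral bound with no loss of $n^\varepsilon$. We derive it from Tadi\'c's classification \cite{T}, after the reduction to local representation theory used in \cite{COU}. Under \eqref{eq:count} the operator norms need not be summable, so we truncate $f$ at a height depending on $n$ and sum distribution functions instead. This is the scheme of Naor and Tao \cite{NT} for spherical averages on a tree, which Ombrosi and Rivera-R\'{\i}os \cite{ORR} used to obtain weak type $(p,p)$ estimates at an exponent where the strong type fails. For necessity we test the operators on lattices having a vector in a very thin spherical shell. Failure of a maximal inequality is then converted into divergence by the method of Stein \cite{St} and Sawyer \cite{Saw}.

Section \ref{sec:ex} contains examples. Section \ref{sec:diff} compares our results with those for Riemann sums and gives the counterexample in low dimensions. The three theorems are proved in Section \ref{sec:proofs}, which does not depend on the two preceding sections. Section \ref{sec:one} treats Hecke operators on the rotation group, where we can also settle the case $p=1$.

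\section{Examples}\label{sec:ex}

By Theorem \ref{thm:div}, neither the integers nor the primes are $L^\infty$-good. Polynomial sequences of higher degree have a finite critical exponent, at which convergence still holds.

\begin{cor}
Let $d\ge5$, $m\ge2$, $1<p<\infty$ and $\cN=\{j^m:j\ge1\}$. Then $\cN$ is $L^p$-good if and only if $p\ge1+1/m$. At $p=1+1/m$ the operator $M_\cN$ is of weak type but not of strong type.
\end{cor}

\begin{proof}
The counting function is $\lfloor N^{1/m}\rfloor$ and \eqref{eq:sum} holds. At $p=1+1/m$ the series in \eqref{eq:strong} is the harmonic series.
\end{proof}

For codes whose dimension and codimension are both at least two, convergence holds along all the primes.

\begin{cor}
Let $d\ge3$, $1<p\le\infty$ and $\kappa=\min\{k,d-k\}$. Then $A_{\ell,k}f\to\int f\,d\mu$ almost everywhere along the primes for every $f\in L^p$ if and only if
\[
\kappa\ge2\qquad\text{and}\qquad p\ge1+\frac1\kappa.
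\]
For $\kappa\ge2$ and $p=1+1/\kappa$ the maximal operator is of weak type but not of strong type.
\end{cor}

\begin{proof}
The number of primes with $\ell^\kappa\le N$ has order $N^{1/\kappa}/\log N$, and $\sum_\ell\ell^{-s}$ converges exactly when $s>1$. Apply Theorem \ref{thm:codes}.
\end{proof}

\section{Differences with Riemann sums}\label{sec:diff}

Convergence of Riemann sums depends on the arithmetic of the sequence. Rudin \cite{Ru} observed that a divisibility chain $(n_j)$ can be chosen with every $n_j+1$ prime, so that a shift by one destroys Jessen's theorem. For Hecke averages in dimension at least five, only the size of the terms matters.

\begin{prop}
Let $d\ge5$ and $1<p\le\infty$. If $(n_j)$ and $(n_j')$ are strictly increasing sequences of positive integers with $n_j\simeq n_j'$, then one is $L^p$-good if and only if the other is.
\end{prop}

\begin{proof}
Condition \eqref{eq:count} is equivalent to $n_j\gtrsim j^{1/(p-1)}$. This condition and \eqref{eq:sum} are both unchanged on passing to a comparable sequence.
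\end{proof}

In dimensions three and four, integers with many divisors behave worse than others of the same size.

\begin{prop}\label{prop:low}
Let $d\in\{3,4\}$. There is a set $\cN$ with $\sum_{n\in\cN}1/n<\infty$ that is not $L^2$-good.
\end{prop}

\begin{proof}
We use Lemmas \ref{lem:shell} and \ref{lem:transl} below. All implied constants in this proof are absolute.

Let $w$ be a primitive vector of the dual lattice $L^*$, viewed as a map from $L$ onto $\Z$, and let $b\mid n$. A sublattice $L'$ of index $n$ with $w(L')=b\Z$ is specified by $L'\cap\ker w$, which has index $n/b$ in $L\cap\ker w$, and by one of its $n/b$ cosets in $L\cap w^{-1}(b)$. There are therefore $(n/b)D_{d-1}(n/b)$ such sublattices. If $b^2\mid n$, every prime factor of $b$ divides $n/b$, and \eqref{eq:D} gives
\[
\frac{D_{d-1}(n/b)}{D_{d-1}(n)}\ge b^{2-d}\prod_{\ell\mid b}(1-\ell^{-2})^{d-2}\gtrsim b^{2-d}.
\]
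By \eqref{eq:ratio} it follows that
\begin{equation}\label{eq:b}
\frac{\#\{L':[L:L']=n,\ w(L')=b\Z\}}{D_d(n)}\gtrsim b^{1-d}\qquad\text{if }b^2\mid n.
\end{equation}

For $J\in\{4,4^2,4^3,\dots\}$ put $Q_J=((2^J)!)^2$. Since the reciprocals of the primes have infinite sum, there is a finite set $P_J$ of primes larger than $2^J$ with
\[
J^{-1/2}\le\sum_{m\in P_J}\frac1{Q_Jm}\le2J^{-1/2}.
\]
The set $\cN=\bigcup_JQ_JP_J$ has summable reciprocals. By Lemma \ref{lem:transl} it suffices to show that $M_\cN$ is not of weak type $(2,2)$.

Fix $J$, write $P_J=\{m_1,\dots,m_R\}$, and put $\delta=1/(4R)$. Let $\|t\|$ denote the distance from $t$ to $\Z$. The logarithms of the primes are linearly independent over $\Q$, so Kronecker's theorem provides $T\ge10$ with
\[
\|Td\log b\|<\delta\quad(1\le b\le2^J),\qquad\|T\log m_i-i/R\|<\delta\quad(1\le i\le R).
\]
Put $U_s=\{x>0:\|T\log x\|<s\}$ and
\[
I=U_\delta\cap(\tfrac12,1),\qquad\varphi(x)=x^{-1/2}\chi_{U_{2\delta}\cap(2^{-dJ-1},1)}(x).
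\]
The sets $U_s$ are periodic in $\log x$ with period $1/T$. Hence $|I|\simeq\delta$ and $\int\varphi^2\lesssim\delta J$. Let $f(L)$ be the supremum of $\varphi(|w|^d)$ over the primitive $w\in L^*$. Since duality preserves $\mu$, Siegel's formula \eqref{eq:siegel} gives $\|f\|_2^2\lesssim\delta J$.

Let $F$ be the set of $L$ for which there are $n\in Q_JP_J$ and a primitive $w\in L^*$ with $x=n|w|^d\in I$. Every $y\in m_i^{-1}I$ satisfies $\|T\log y+i/R\|<2\delta$. The sets $(Q_Jm_i)^{-1}I$ are therefore disjoint, and Lemma \ref{lem:shell} gives $\mu(F)\gtrsim\delta J^{-1/2}$.

Take $L\in F$, with $n,w,x$ as above. If $w(L')=b\Z$, then $n^{1/d}w/b$ is primitive in $(n^{-1/d}L')^*$. For $b\le2^J$ this implies $f(n^{-1/d}L')\ge\varphi(x/b^d)\ge b^{d/2}$. By \eqref{eq:b}, and because $d\le4$,
\[
A_nf(L)\gtrsim\sum_{b\le2^J}b^{1-d/2}\gtrsim J.
\]
A weak type $(2,2)$ estimate would give $J^2\cdot\delta J^{-1/2}\le C\delta J$ with $C$ independent of $J$. This is false for large $J$.
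\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:div} and \ref{thm:codes}}\label{sec:proofs}

We handle Theorems \ref{thm:main} and \ref{thm:codes} together. The measure preserving map $L\mapsto L^*$ conjugates $A_{\ell,k}$ to $A_{\ell,d-k}$, so we may assume that $k=\kappa\le d/2$. In the setting of Theorem \ref{thm:main} put $B_n=A_n$, and in that of Theorem \ref{thm:codes} put $B_n=A_{\ell,k}$ for $n=\ell^k$. In both cases $B_n$ averages over a family of sublattices of index $n$. Write
\[
B_n^0f=B_nf-\int f\,d\mu,\qquad Mf=\sup_{n\in\cN}B_n|f|,
\]
and let $L^2_0$ be the space of functions of mean zero in $L^2(X)$.

\subsection{Upper bounds}
We need two facts about an irreducible unitary representation $\pi$ of $\PGL_d(\Q_\ell)$ having a nonzero vector fixed by $K=\PGL_d(\Z_\ell)$. Let $\alpha=(\alpha_1,\dots,\alpha_d)$ be its Satake parameters and write $|\alpha_i|=\ell^{s_i}$. By a \emph{string} of length $m$ we mean the list $\frac{m-1}2,\frac{m-3}2,\dots,-\frac{m-1}2$.
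\begin{itemize}
\item On the $K$-fixed vector, the sum over sublattices of index $\ell^r$ acts by $\ell^{r(d-1)/2}h_r(\alpha)$. The sum over sublattices with quotient $(\Z/\ell\Z)^k$ acts by $\ell^{k(d-k)/2}e_k(\alpha)$, where $e_k$ is the elementary symmetric polynomial. See \cite[Chapter V]{Ma}.
\item By Tadi\'c's theorem \cite{T}, the multiset $s=(s_1,\dots,s_d)$ is a union of strings and of pairs of equal strings shifted by $\beta$ and $-\beta$, where $0<\beta<1/2$ may depend on the pair. The case of a single string of length $d$ corresponds to the one-dimensional representations.
\end{itemize}

\begin{lem}\label{lem:spec}
Let $d\ge3$ and $k\le d/2$. Then
\[
\|A_n\|_{L^2_0\to L^2_0}\le n^{-1/2}\sum_{b\mid n}b^{-(d-2)/2},\qquad\|A_{\ell,k}\|_{L^2_0\to L^2_0}\le\binom dk\ell^{-k/2}.
\]
\end{lem}

Apart from its constant, the second estimate is contained in \cite{COU}.

\begin{proof}
Fix $\ell$ and let $Y=(\PGL_d(\R)\times\PGL_d(\Q_\ell))/\PGL_d(\Z[1/\ell])$. Then $L^2(X)=L^2(Y)^K$, and the Hecke operators at $\ell$ come from the action of $\PGL_d(\Q_\ell)$ on $Y$. If a function in $L^2(Y)^K$ is also fixed by $\SL_d(\Q_\ell)$, its lift to $\SL_d(\R)$ is right invariant under the dense subgroup $\SL_d(\Z[1/\ell])$, so it is constant. The projection onto the $\SL_d(\Q_\ell)$-fixed vectors commutes with $K$, and therefore annihilates $L^2_0$. By direct integral decomposition it is thus enough to bound the eigenvalues for the representations $\pi$ above that are not one-dimensional.

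Let $\Phi(s)$ be either $h_r$ or $e_k$ evaluated at $(\ell^{s_1},\dots,\ell^{s_d})$. This is a symmetric convex function of $s$, and it bounds the absolute value of the same polynomial at $\alpha$. Let $s^*$ be the union of a string of length $d-1$ and a string of length $1$. We claim that
\begin{equation}\label{eq:maj}
\Phi(s)\le\Phi(s^*).
\end{equation}

As a function of the shift $\beta$ of one pair, $\Phi$ is even and convex, so it does not decrease when $\beta$ is replaced by $1/2$. A pair of strings of length $m$ then becomes the union of two unshifted strings of lengths $m+1$ and $m-1$. Since $2m\le d$ and $d\ge3$, we have $m+1\le d-1$. We may therefore assume that $s$ is a union of at least two nonempty unshifted strings, of lengths $m_j$.

Let $1\le a\le d/2$. Suppose that $a_j$ of the $a$ largest entries of $s$ belong to the $j$-th string, and put $r_j=m_j-a_j$. The sum of these entries is
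\[
\frac12\sum_ja_jr_j=\frac12\Big(a(d-a)-\sum_{i\ne j}a_jr_i\Big).
\]
The last sum is at least $a$. This is clear if for every $j$ there is $i\ne j$ with $r_i>0$. Otherwise some $r_j$ equals $d-a$. Any other string then has $a_i=m_i\ge1$ and contributes $a_ir_j\ge d-a\ge a$.

Hence the $a$ largest entries of $s$ have sum at most $a(d-a-1)/2$, which is the corresponding sum for $s^*$. Both multisets are symmetric about zero, so the comparison extends to $a>d/2$. Thus $s$ is majorized by $s^*$, that is, it is a convex combination of permutations of $s^*$. This proves \eqref{eq:maj}.

For $e_k$ we have $\Phi(s^*)\le\binom dk\ell^{k(d-k-1)/2}$. Since there are at least $\ell^{k(d-k)}$ subspaces of codimension $k$ in $L/\ell L$, the second estimate follows. For $h_r$, separating the variable that belongs to the string of length one and using \eqref{eq:D}, we obtain
\[
\Phi(s^*)=\sum_{j=0}^r\ell^{-(r-j)(d-2)/2}D_{d-1}(\ell^{r-j}).
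\]
By \eqref{eq:D} and \eqref{eq:ratio},
\[
D_{d-1}(\ell^{r-j})\le\ell^{-j(d-2)}D_{d-1}(\ell^r)\le\ell^{-j(d-2)-r}D_d(\ell^r).
\]
Consequently
\[
\|A_{\ell^r}\|_{L^2_0\to L^2_0}\le\frac{\ell^{r(d-1)/2}\Phi(s^*)}{D_d(\ell^r)}\le\ell^{-r/2}\sum_{j=0}^r\ell^{-j(d-2)/2}.
\]
The first estimate follows by multiplicativity.
\end{proof}

The divisor sum in Lemma \ref{lem:spec} is at most $\zeta(3/2)$ if $d\ge5$. If $d\ge3$ and $n$ has $\omega$ distinct prime factors, it is at most $(1-2^{-1/2})^{-\omega}$. Under the hypotheses of Theorem \ref{thm:main} or Theorem \ref{thm:codes} we thus have
\begin{equation}\label{eq:L2}
\|B_n^0f\|_2\lesssim n^{-1/2}\|f\|_2\qquad(n\in\cN).
\end{equation}

\begin{lem}\label{lem:upper}
Assume \eqref{eq:L2}.
\begin{enumerate}
\item[(a)] If $1<p<\infty$ and \eqref{eq:strong} holds, then $\sum_{n\in\cN}\|B_n^0f\|_p^p\lesssim\|f\|_p^p$.
\item[(b)] If $1<p<2$ and \eqref{eq:count} holds, then for every $\lambda>0$
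\[
\sum_{n\in\cN}\mu(\{|B_n^0f|>\lambda\})\lesssim\lambda^{-p}\|f\|_p^p.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The norm of $B_n^0$ is at most $2$ on $L^1$ and on $L^\infty$. Interpolation with \eqref{eq:L2} gives $\|B_n^0f\|_p^p\lesssim n^{-\min\{p-1,1\}}\|f\|_p^p$, which proves (a).

For (b) we may take $\lambda=1$. Apply the $L^1$ bound to $f\chi_{\{|f|>n\}}$ and \eqref{eq:L2} to $f\chi_{\{|f|\le n\}}$. By Chebyshev's inequality,
\[
\mu(\{|B_n^0f|>1\})\lesssim\int_{\{|f|>n\}}|f|\,d\mu+\frac1n\int_{\{|f|\le n\}}|f|^2\,d\mu.
\]
The sum of the right hand side over $n\in\cN$ is $\int\Psi(|f|)\,d\mu$, where
\[
\Psi(t)=t\,\#\{n\in\cN:n<t\}+t^2\sum_{n\in\cN,\ n\ge t}\frac1n.
\]
For $t\ge1$, a dyadic decomposition and \eqref{eq:count} give
\[
\Psi(t)\lesssim t^p+t^2\sum_{j\ge0}(2^jt)^{p-2}\lesssim t^p.
\]
For $t<1$ we have $\Psi(t)=t^2\Psi(1)\lesssim t^p$.
\end{proof}

\subsection{Lower bounds}
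For a Borel set $I\subset(0,1)$ define
\[
E(I)=\{L\in X:|v|^d\in I\text{ for some primitive }v\in L\},\qquad E^*(I)=\{L:L^*\in E(I)\}.
\]
These sets have the same measure, and they are open if $I$ is open. Let $c_d$ be the volume of the unit ball divided by $2\zeta(d)$. Siegel's mean value theorem \cite{Si} says that, for $\varphi\ge0$,
\begin{equation}\label{eq:siegel}
\int_X\sum_{v\in L\text{ primitive}}\varphi(|v|^d)\,d\mu(L)=2c_d\int_0^\infty\varphi(x)\,dx.
\end{equation}

\begin{lem}\label{lem:shell}
For $d\ge2$ and every Borel set $I\subset(0,1)$ we have $\mu(E(I))\simeq|I|$, with constants depending only on $d$.
\end{lem}

\begin{proof}
Let $Z(L)$ count the pairs $\pm v$ of primitive vectors with $|v|^d\in I$. By \eqref{eq:siegel} its mean is $m=c_d|I|\le c_d$, which gives the upper bound. If $d=2$, a lattice of covolume one cannot contain two independent vectors of length less than one. Thus $Z\le1$ and $\mu(E(I))=m$. If $d\ge3$, Rogers' formula for pairs of primitive vectors \cite[Theorem 5]{Ro} (see also \cite{Sc}) gives $\int Z^2\,d\mu=m^2+m$. The Cauchy--Schwarz inequality then yields $\mu(E(I))\ge m/(1+m)$.
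\end{proof}

\begin{lem}\label{lem:test}
Let $\cK$ be a finite nonempty subset of $\cN$. The following hold with constants depending only on $d$.
\begin{enumerate}
\item[(a)] If $d\ge3$, there is a set $E$ of positive measure such that, for every $\lambda>0$,
\[
\mu(\{M\chi_E\ge\lambda\})\gtrsim\mu(E)\sum_{n\in\cK,\ n\le1/(2\lambda)}n.
\]
\item[(b)] If $d\ge2$, there are nonempty open sets $E,F$ such that
\[
\max_{n\in\cK}A_n\chi_E=1\ \text{ on }F,\qquad\mu(F)\gtrsim\mu(E)\sum_{n\in\cK}\frac1n.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=\max\cK$, $a=1/(2N)$ and $I=(a,(1+1/N)a)$. If $n<n'\le N$, then $n'/n\ge1+1/N$. Hence the intervals $nI$, $n\in\cK$, are pairwise disjoint, and so are the intervals $n^{-1}I$. All of them lie in $(0,1)$.

(a) Take $E=E(I)$. Let $L\in E(nI)$, and let $v\in L$ be primitive with $|v|^d\in nI$. Every sublattice $L'$ of index $n$ containing $v$ satisfies $n^{-1/d}L'\in E$. For $B_n=A_n$ these sublattices correspond to the sublattices of index $n$ in $L/\Z v$, so their proportion is $D_{d-1}(n)/D_d(n)$. For $B_n=A_{\ell,k}$ their proportion is $(\ell^{d-k}-1)/(\ell^d-1)$. In both cases $B_n\chi_E(L)\ge1/(2n)$. Now apply Lemma \ref{lem:shell} to $I$ and to the union of the intervals $nI$ with $n\in\cK$ and $n\le1/(2\lambda)$.

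(b) Take
\[
E=E^*\Big(\bigcup_{b\ge1}b^{-d}I\Big),\qquad F=E^*\Big(\bigcup_{n\in\cK}n^{-1}I\Big).
\]
By Lemma \ref{lem:shell}, $\mu(E)\lesssim|I|$ and $\mu(F)\gtrsim|I|\sum_{n\in\cK}1/n$. Let $L\in F$, and choose $n\in\cK$ and $w\in L^*$ with $n|w|^d\in I$. For every sublattice $L'$ of index $n$ we have $L^*\subset(L')^*$, so $n^{1/d}w\in(n^{-1/d}L')^*$. This vector equals $bw'$ for some primitive $w'$ and some integer $b\ge1$, and then $|w'|^d\in b^{-d}I$. Thus $n^{-1/d}L'\in E$ for every $L'$.
\end{proof}

The next lemma is the argument of Stein and Sawyer in the form we need.

\begin{lem}\label{lem:transl}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\mu(F)>0$ and $j\ge1$, there are $m\le2j/\mu(F)$ elements $g_1,\dots,g_m\in\SL_d(\R)$ with $\mu(X\setminus\bigcup_ig_iF)\le2e^{-j}$.
\item[(b)] If $1\le p<\infty$ and $M$ is not of weak type $(p,p)$, there is a nonnegative $f\in L^p$ with $\limsup_{n\in\cN}B_nf=\infty$ almost everywhere.
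\end{enumerate}
\end{lem}

\begin{proof}
(a) The action of $\SL_d(\R)$ on $X$ is mixing \cite{HM}. Thus, for every measurable $W$, we have $\mu(W\setminus gF)\to\mu(W)(1-\mu(F))$ as $g\to\infty$. Take $m=\lceil j/\mu(F)\rceil$ and choose the $g_i$ successively. The uncovered measure can be made arbitrarily close to $(1-\mu(F))^m\le e^{-j}$.

(b) Choose $f_j\ge0$ such that $F_j=\{Mf_j>1\}$ satisfies $\mu(F_j)>4^j\|f_j\|_p^p$. Let $g_{ij}$ be the elements given by (a) for $F_j$ and $j$, and put
\[
f(L)=\sup_{i,j}\,jf_j(g_{ij}^{-1}L).
\]
Then $\|f\|_p^p\le2\sum_jj^{p+1}4^{-j}<\infty$. Since the averages commute with translations, $Mf>j$ on $\bigcup_ig_{ij}F_j$. Hence $Mf=\infty$ almost everywhere. Each $B_nf$ is finite almost everywhere, so the upper limit is infinite as well.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Apply Lemma \ref{lem:test}(b) to a sufficiently large finite set $\cK_j\subset\cN\cap[j,\infty)$. We obtain open sets $E_j,F_j$ with $\mu(E_j)\le\varepsilon4^{-j}\mu(F_j)$. Let $g_{ij}$ be given by Lemma \ref{lem:transl}(a) for $F_j$ and $j$, and set $E=\bigcup_{i,j}g_{ij}E_j$. This set is open, and
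\[
\mu(E)\le2\varepsilon\sum_{j\ge1}j4^{-j}<\varepsilon.
\]
By the Borel--Cantelli lemma, almost every $L$ belongs to $\bigcup_ig_{ij}F_j$ for all large $j$. For each such $j$ there is $n\in\cK_j$ with $A_n\chi_E(L)=1$.

On the other hand $A_n\chi_E\to\mu(E)<1$ in $L^2$, and hence almost everywhere along some subsequence of $\cN$. This proves the divergence.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:codes}]
We first prove sufficiency. Note that
\[
Mf\le\|f\|_1+\sup_{n\in\cN}\big|B_n^0|f|\big|.
\]
If \eqref{eq:strong} holds, Lemma \ref{lem:upper}(a) shows that $M$ is bounded on $L^p$ and that $B_n^0f\to0$ almost everywhere for $f\in L^p$. This covers $2\le p<\infty$, where \eqref{eq:strong} coincides with \eqref{eq:sum}. It also gives convergence for $p=\infty$, since $L^\infty\subset L^2$. If $1<p<2$ and \eqref{eq:count} holds, Lemma \ref{lem:upper}(b) gives the weak type estimate, and the Borel--Cantelli lemma gives almost everywhere convergence.

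For necessity, let first $1<p<2$. By Lemma \ref{lem:transl}(b), convergence for all $f\in L^p$ implies that $M$ is of weak type $(p,p)$. Assume this estimate, and apply Lemma \ref{lem:test}(a) with $\cK=\cN\cap[1,N]$ and $\lambda=1/(2N)$. We obtain
\[
\sum_{n\in\cN,\ n\le N}n\lesssim N^p.
\]
Hence $\#(\cN\cap(N/2,N])\lesssim N^{p-1}$, and summing over dyadic intervals gives \eqref{eq:count}. The same lemma shows that, for every finite nonempty $\cK\subset\cN$ and the corresponding set $E$,
\[
\|M\chi_E\|_p^p=p\int_0^\infty\lambda^{p-1}\mu(\{M\chi_E\ge\lambda\})\,d\lambda\gtrsim\mu(E)\sum_{n\in\cK}n^{1-p}.
\]
Thus the strong type estimate implies \eqref{eq:strong}.

Finally let $p\ge2$. In Theorem \ref{thm:codes} with $\kappa\ge2$, condition \eqref{eq:sum} always holds. In the remaining cases $B_n=A_n$. If \eqref{eq:sum} fails, convergence fails for a bounded function by Theorem \ref{thm:div}, and Lemma \ref{lem:test}(b) rules out the weak type $(p,p)$ for every finite $p$.
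\end{proof}

\section{The rotation group and the endpoint $p=1$}\label{sec:one}

In this section $\mu$ is Haar probability measure on $\mathrm{SO}(3)$, and all primes are congruent to $1$ modulo $4$. For a squarefree product $n$ of such primes, let $S_n$ be the set of rotations given by the integer quaternions $a_0+a_1\mathbf i+a_2\mathbf j+a_3\mathbf k$ with $\sum a_i^2=n$, with $a_0$ odd and with $a_1,a_2,a_3$ even. Jacobi's four square theorem shows that there are $2\prod_{\ell\mid n}(\ell+1)$ such quaternions. They are primitive, so each is determined up to sign by its rotation. The sets $S_n$ are therefore pairwise disjoint, and
\begin{equation}\label{eq:S}
\#S_n=\prod_{\ell\mid n}(\ell+1),\qquad S_n^{-1}=S_n,\qquad S_\ell S_{n/\ell}\subset S_n\quad(\ell\mid n).
\end{equation}

Let $B_\ell f(x)=\frac1{\ell+1}\sum_{s\in S_\ell}f(sx)$. Using Deligne's theorem, Lubotzky, Phillips and Sarnak \cite{LPS} proved that this average has norm at most $2\sqrt\ell/(\ell+1)$ on $L^2_0(S^2)$. The same bound holds on $L^2_0(\mathrm{SO}(3))$, because every irreducible representation of $\mathrm{SO}(3)$ occurs in $L^2(S^2)$.

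\begin{thm}\label{thm:LPS}
Let $\cN$ be an infinite set of primes congruent to $1$ modulo $4$, and let $1\le p\le\infty$. Then $B_\ell f\to\int f\,d\mu$ almost everywhere along $\cN$ for every $f\in L^p(\mathrm{SO}(3))$ if and only if \eqref{eq:sum} holds when $p\ge2$, \eqref{eq:count} holds when $1<p<2$, and
\begin{equation}\label{eq:lac}
\sup_{N\ge1}\#(\cN\cap(N,2N])<\infty
\end{equation}
holds when $p=1$.
\end{thm}

\begin{proof}
Since \eqref{eq:L2} holds, the proof of Lemma \ref{lem:upper} gives sufficiency for $p>1$. Assume \eqref{eq:lac}, and let $\|f\|_1\le1/2$. Put $f_\ell=f\chi_{\{|f|\le\ell\}}$. As in \cite{NT}, we estimate the remaining part by its support: $B_\ell(f-f_\ell)$ vanishes outside a set of measure at most $(\ell+1)\mu(\{|f|>\ell\})$. Off that set, $|B_\ell f|>1$ implies $|B_\ell^0f_\ell|>1/2$. Hence
\[
\sum_{\ell\in\cN}\mu(\{|B_\ell f|>1\})\lesssim\int\Big(\sum_{\ell\in\cN,\ \ell<|f|}\ell+|f|^2\sum_{\ell\in\cN,\ \ell\ge|f|}\frac1\ell\Big)d\mu\lesssim\|f\|_1.
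\]
If $\|f\|_1>1/2$, the bound $\mu(\{Mf>1\})\le2\|f\|_1$ is trivial. By homogeneity $M$ is of weak type $(1,1)$. Since \eqref{eq:lac} implies \eqref{eq:sum}, convergence holds on the dense subspace $L^2$, and therefore on $L^1$.

We turn to necessity. The operators $B_\ell$ commute with right translations, and $m$ independent random right translates of $F$ leave uncovered a set of expected measure $(1-\mu(F))^m$. Thus Lemma \ref{lem:transl} holds here too, and it only remains to replace the sets of Lemma \ref{lem:test}. Let $\cK\subset\cN$ be finite, and let $Q$ be the product of its elements. Choose an open neighborhood $U$ of the identity whose translates $sU$, $s\in\bigcup_{n\mid Q}S_n$, are pairwise disjoint.

By \eqref{eq:S}, $B_\ell\chi_U\ge1/(\ell+1)$ on $S_\ell U$. Taking $\cK=\cN\cap[1,N]$, we see that the weak type $(p,p)$ forces $\sum_{\ell\in\cN,\,\ell\le N}\ell\lesssim N^p$. This gives \eqref{eq:lac} for $p=1$ and \eqref{eq:count} for $1<p<2$.

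Next take $E=S_QU$ and $F=\bigcup_{\ell\in\cK}S_{Q/\ell}U$. By \eqref{eq:S},
\[
\max_{\ell\in\cK}B_\ell\chi_E=1\ \text{ on }F,\qquad\mu(F)=\mu(E)\sum_{\ell\in\cK}\frac1{\ell+1}.
\]
If \eqref{eq:sum} fails, the proof of Theorem \ref{thm:div} now produces an indicator function whose averages diverge almost everywhere.
\end{proof}

Our results do not characterize the $L^1$-good sets on the space of lattices. The support estimate used above loses too much when $d\ge3$, because $A_\ell$ then has about $\ell^{d-1}$ terms. For $d=2$ we have proved only the negative result, Theorem \ref{thm:div}. There the estimate \eqref{eq:L2} along the primes would follow from the Ramanujan--Petersson conjecture for Maass forms.

\end{document}
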